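\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\mm}{\mathrm m}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
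\DeclareMathOperator{\length}{length}

\title{The Pinsker subgroups of a multidimensional algebraic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d$ commuting endomorphisms act on an abelian group. We prove that the logarithm of the size of the $n$-th trajectory of any finite set with at least two elements is asymptotic to $c\,n^k$ or to $c\,n^k\log n$, for some $c>0$ and some integer $k$. Exactly $2d+1$ orders of growth occur. This leads to $d$ Pinsker subgroups, and we characterize each of them both by a growth condition and by generalized quasi-periodic points. The case $d=1$ contains the Main Theorem and the Dichotomy Theorem of Dikranjan and Giordano Bruno.

For automorphisms we compute $c$ whenever the entropy is zero. It depends only on a module generated by the set, and it is given by canonical heights or by a formula of Bass--Guivarc'h type. As an application, we find the growth rate of the number of subset sums of a multidimensional geometric progression of algebraic numbers.
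\end{abstract}

\section{Introduction}

Algebraic entropy goes back to Adler, Konheim and McAndrew \cite{AKM}, Weiss \cite{W} and Peters \cite{Pet}. For an endomorphism $\phi$ of an abelian group $G$, it records the exponential growth rate of the sets $F+\phi(F)+\ldots+\phi^{n-1}(F)$, with $F$ finite. Dikranjan and Giordano Bruno \cite{DG} showed that these sets grow either polynomially or exponentially. This follows from their Main Theorem, which says that three subgroups of $G$ coincide: the greatest invariant subgroup of zero entropy (the Pinsker subgroup), the greatest invariant subgroup of polynomial growth, and a subgroup built from the quasi-periodic points.

The theory has since developed in two directions. Giordano Bruno and Spiga extended the dichotomy to one endomorphism of a locally finite group \cite{GS1}, and then of an elementary amenable group \cite{GS2}. Dikranjan, Fornasiero and Giordano Bruno \cite{DFG} studied the algebraic entropy of actions of amenable semigroups on abelian groups. We follow the second direction and solve the growth problem for actions of $\N^d$.

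\medskip
A \emph{$d$-flow} $(G,\phi)$ is an abelian group $G$ with a tuple $\phi=(\phi_1,\ldots,\phi_d)$ of commuting endomorphisms. We view $G$ as a module over $R=\Z[x_1,\ldots,x_d]$, so that the invariant subgroups are the submodules. For finite sets $Y\subseteq\N^d$ and $\emptyset\ne F\subseteq G$, put
$$
T_Y(F)=\sum_{a\in Y}x^aF,\qquad B_n=\{0,\ldots,n-1\}^d,\qquad T_n(F)=T_{B_n}(F),\qquad \lambda_F(n)=\log|T_n(F)|.
$$
The algebraic entropy of the flow is $\sup_F\lim_n\lambda_F(n)/n^d$.

The theorems of \cite{DG} fail, as stated, already for $d=2$. Let $x_1,x_2$ act on $\F_2[x]$ as multiplication by $x$ and $1+x$. Then $|T_n(\{0,1\})|=2^{2n-1}$. So the entropy is zero, while the growth is not polynomial and no non-zero point has a finite orbit. The right statement involves the scales
$$
\sigma_{2k}(n)=n^k,\qquad \sigma_{2k+1}(n)=n^k\log n\qquad(k\in\N).
$$

\medskip
\noindent{\bf Growth Theorem.} \emph{Let $(G,\phi)$ be a $d$-flow and $F\subseteq G$ a finite set with $|F|\ge2$. Then there exist $j\in\{0,1,\ldots,2d\}$ and $c>0$ such that $\lambda_F(n)\sim c\,\sigma_j(n)$.}
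\medskip

Every value of $j$ occurs. For $d=1$ the three values correspond to bounded, polynomial and exponential growth. For general $d$, zero entropy forces $\lambda_F(n)=O(n^{d-1}\log n)$, and there is a similar gap below every power of $n$. Each of these gaps has its own Pinsker subgroup.

\begin{definition}
Let $(G,\phi)$ be a $d$-flow and $0\le k<d$.
\begin{itemize}
\item[(a)] The \emph{$k$-th Pinsker subgroup} $\PP_k(G,\phi)$ is the greatest invariant subgroup all of whose non-empty finite subsets $F$ satisfy $\lambda_F(n)=o(n^{k+1})$.
\item[(b)] $\Pol_k(G,\phi)$ is the greatest invariant subgroup all of whose non-empty finite subsets $F$ satisfy $\lambda_F(n)=O(n^k\log n)$.
\item[(c)] A point $u\in G$ is \emph{$k$-quasi-periodic} if $|\{x^au:a\in B_n\}|=O(n^k)$, or if $R/\Ann(u)$ has Krull dimension at most $k$.
\item[(d)] Put $Q_{k,0}=0$, and let $Q_{k,i+1}/Q_{k,i}$ be the subgroup generated by the $k$-quasi-periodic points of $G/Q_{k,i}$. Then $\QQ_k(G,\phi)=\bigcup_iQ_{k,i}$.
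\end{itemize}
\end{definition}

\noindent{\bf Main Theorem.} \emph{For every $d$-flow $(G,\phi)$ and every $0\le k<d$, the subgroups in \emph{(a)} and \emph{(b)} exist, and}
$$\QQ_k(G,\phi)=\Pol_k(G,\phi)=\PP_k(G,\phi).$$

A finitely generated commutative ring of dimension zero is finite, so the $0$-quasi-periodic points are those with a finite orbit. Hence the case $d=1$, $k=0$ is exactly the Main Theorem of \cite{DG}.

\medskip
The index $j$ in the Growth Theorem is the \emph{type} of the module generated by $F-F$, which is read off from its associated primes (Definition \ref{type}). The constant $c$ can be computed as well. When the $\phi_i$ are automorphisms, $G$ is a module over $S=\Z[x_1^{\pm1},\ldots,x_d^{\pm1}]$. In the next statement $\K(\p)$ is the residue field at $\p$, $\widehat h(\p)$ is the canonical height of the closure of $\p$ in $(\mathbb P^1_\Z)^d$ (Section \ref{app}), and $\delta(\p)$ is an explicit positive integer (Section \ref{odd-sec}).

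\medskip
\noindent{\bf Growth Formula.} \emph{Assume that the $\phi_i$ are automorphisms, that $0\in F\neq\{0\}$, and that $M=SF$ has type $j<2d$. Let $\p$ run over the associated primes of $M$ of type $j$. Then}
\begin{align}
c&=\frac1{k!}\sum_\p\length(M_\p)\,\widehat h(\p)&&\text{if }j=2k,\label{even}\\
c&=\sum_\p\delta(\p)\sum_{i\ge0}(d-k+i)\dim_{\K(\p)}\bigl(\p^iM_\p/\p^{i+1}M_\p\bigr)&&\text{if }j=2k+1.\label{odd}
\end{align}

No supremum over $F$ is taken here: in zero entropy, every generating set containing $0$ gives the same constant. This is false for $j=2d$, where we prove only that $c$ exists. As an application, we show that for $d\ge2$ the number of subset sums of $\{\alpha_1^{a_1}\cdots\alpha_d^{a_d}:a\in B_n\}$, with $\alpha_i$ non-zero algebraic numbers, is governed exactly by the Weil heights of the $\alpha_i$ (Corollary \ref{subset}).

\medskip
The closest earlier results are the following. For automorphisms, the algebraic description of the top subgroup $\PP_{d-1}$ is essentially dual to the description of the Pinsker algebra by Lind, Schmidt and Ward \cite{LSW}, and \eqref{even} is a lower-dimensional analogue of their Mahler measure formula. Einsiedler, Lind, Miles and Ward \cite{ELMW} related entropy rank to Krull dimension by passing to a suitable set of coordinates, and we use the same idea in Proposition \ref{order}. When $F$ is a finite subgroup, the growth is described by a Hilbert polynomial; see Fornasiero \cite{For}, and \cite{BDGS} for the scale $n$. Measuring zero entropy on slower scales is the idea of Katok and Thouvenot \cite{KT}, and slow entropies were computed for Cartan actions in \cite{KKR} and for unipotent actions in \cite{KKVW}. For $d=1$, the constant in \eqref{odd} is one less than the Bass--Guivarc'h degree \cite{Bass} of $M\rtimes\Z$. The heights in \eqref{even} come from the arithmetic Hilbert--Samuel theorem of Randriambololona \cite{Ran}, which Hajli \cite{Haj} applied to a related Hilbert function of Philippon and Sombra.

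To our knowledge, for $d\ge2$ the Growth Theorem, the equality $\Pol_k=\PP_k$ and the Growth Formula for arbitrary finite sets are new. We do not treat non-abelian groups, so our results and those of \cite{GS1,GS2} do not contain one another.

\subsubsection*{Notation and terminology}

We write $f\sim g$ if $f/g\to1$ as $n\to\infty$, and $f\asymp g$ if $f=O(g)$ and $g=O(f)$. Implied constants never depend on $n$. The sum of $h$ copies of a set $X$ is $X_{(h)}$. For a Laurent polynomial $g$, the norms $\|g\|_1,\|g\|_2,\|g\|_\infty$ are those of its coefficient vector, so that $\|fg\|_\infty\le\|f\|_1\|g\|_\infty$. The integer part $\lfloor g\rfloor$ and the fractional part $\{g\}$ are taken coefficientwise. For automorphisms we allow $Y\subseteq\Z^d$ in $T_Y(F)$. Translating $F$ does not change $\lambda_F$, so we usually assume $0\in F$; then $T_Y(F)$ increases with $Y$.

\section{Background on trajectories}

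For a finite $E\subseteq G$ and an integer $K\ge1$, let
$$
W(Y,E,K)=\Bigl\{\sum_{u\in E}g_uu:\ g_u\text{ has integer coefficients and support in }Y,\ \|g_u\|_\infty\le K\Bigr\}.
$$

\begin{claim}\label{basic}
Let $E,F\subseteq G$ be non-empty finite sets with $0\in F$.
\begin{itemize}
\item[(a)] $T_Y(E)\subseteq W(Y,E,1)$, and $W(Y,F,K)\subseteq T_Y(F)_{(h)}-T_Y(F)_{(h)}$ for $h=K|F|$.
\item[(b)] If $E\subseteq RF$, there are a finite $D\subseteq\N^d$ and $C\in\N$ such that $W(Y,E,K)\subseteq W(Y+D,F,CK)$ for all $Y$ and $K$. For automorphisms, the same holds with $SF$ and $\Z^d$.
\item[(c)] If $E\subseteq RF$, there is $C\in\N$ such that $\lambda_E(n)\le C\lambda_F(n+C)$ for all $n$.
\end{itemize}
\end{claim}
\begin{proof}
For (a), write each $g_u$ as a difference of two sums of $K$ polynomials with coefficients $0,1$. For (b), fix an expression of each element of $E$ in terms of $F$. Item (c) follows from (a) and (b).
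\end{proof}

We need two classical theorems. The first is the Pl\"unnecke--Ruzsa inequality.

\begin{theorem}[see \cite{Petr}]\label{PR}
If $X,X'$ are non-empty finite subsets of an abelian group and $|X+X'|\le\alpha|X|$, then $|X'_{(h)}-X'_{(h)}|\le\alpha^{2h}|X|$ for every $h\ge1$.
\end{theorem}

The Mahler measure $\mm(f)$ of a non-zero polynomial is the mean of $\log|f|$ on the unit torus. It is additive on products, and $\mm(f)\le\log\|f\|_2$. By Jensen's formula, $e^{\mm(f)}$ is at least the modulus of the lexicographically leading coefficient. The second theorem is Kronecker's theorem in several variables.

\begin{theorem}[\cite{Boyd,Smyth}]\label{Kr}
If $0\ne f\in\Z[x_1,\ldots,x_s]$ and $\mm(f)=0$, then $f$ is, up to sign, a Laurent monomial times a product of factors $\Phi(x^b)$, with $\Phi$ cyclotomic and $0\ne b\in\Z^s$.
\end{theorem}

The next lemma replaces the Yuzvinski Formula used in \cite{DG}. Its first step is Szeg\H o's inequality for Toeplitz determinants.

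\begin{lemma}\label{szego}
Let $f\in\Z[x_1,\ldots,x_s]$ be non-constant. The integer polynomials $g$ supported in $\{0,\ldots,n-1\}^s$ with $\|g\|_\infty\le\|f\|_1$ represent at least $\exp(\mm(f)n^s-o(n^s))$ classes modulo $f$.
\end{lemma}
\begin{proof}
The multiples of $f$ supported in this cube are the products $gf$ with $g$ supported in the box $\prod_i[0,n-\deg_{x_i}f)$. Let $N=n^s$, let $N'=N-O(n^{s-1})$ be the number of integer points of the box, and let $U$ be the $N\times N'$ matrix of multiplication by $f$.

Order the columns $x^af$ lexicographically. The distance of a column from the span of the previous ones is $\|gf\|_2$ for some real polynomial $g$ with leading coefficient $1$. It is therefore at least $e^{\mm(gf)}\ge e^{\mm(f)}$. So $\det(U^tU)\ge e^{2\mm(f)N'}$. By the Cauchy--Binet formula, some $N'\times N'$ submatrix $U_0$ satisfies
$$
|\det U_0|\ge e^{\mm(f)N'}\binom N{N'}^{-1/2}\ge\exp\bigl(\mm(f)n^s-O(n^{s-1}\log n)\bigr).
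$$
The parallelepiped $U_0[0,1)^{N'}$ contains $|\det U_0|$ integer points. Their coordinates are bounded by $\|f\|_1$, and they are pairwise incongruent modulo $U_0\Z^{N'}$. Extended by zeros to vectors of $\Z^N$, they are pairwise incongruent modulo $U\Z^{N'}$.
\end{proof}

\section{The type of a module}

For a prime ideal $\p$ of $R$, let $\kappa$ be the transcendence degree of $\K(\p)$ over its prime field. Let $e$ be the number of the $x_i$ that are non-zero in $\K(\p)$, and $r$ the rank of the multiplicative group they generate. Then $\kappa\le r\le e\le d$. The Krull dimension of $R/\p$ is $\kappa$ in positive characteristic and $\kappa+1$ in characteristic zero.

\begin{definition}\label{type}
The \emph{type} of $\p$ is
$$
t(\p)=\begin{cases}
2\kappa&\text{if }\operatorname{char}\K(\p)>0,\text{ or if }\kappa=e,\\
2\kappa+1&\text{if }\operatorname{char}\K(\p)=0\text{ and }\kappa=r<e,\\
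2\kappa+2&\text{if }\operatorname{char}\K(\p)=0\text{ and }\kappa<r.
\end{cases}
$$
The type of a finitely generated $R$-module $M\neq0$ is $t(M)=\max\{t(\p):\p\in\Ass M\}$, and $t(0)=-1$.
\end{definition}

\begin{proposition}\label{order}
If $F$ is finite, $0\in F$ and $M=RF\ne0$, then $\lambda_F\asymp\sigma_{t(M)}$.
\end{proposition}
\begin{proof}
Whenever a prime $\p$ is fixed, we number the variables so that $x_1,\ldots,x_\kappa$ is a transcendence basis of $\K(\p)$, and we put $A=\Z[x_1,\ldots,x_\kappa]$.

\smallskip
\emph{Upper bound.} By primary decomposition, $M$ embeds in a finite direct sum of quotients, each having just one of the primes of $\Ass M$ as associated prime. So we may assume $\Ass M=\{\p\}$. Then $\p$ acts nilpotently on $M$, and the elements of $\Sigma=A\setminus\p$ act injectively.

The ring $\Sigma^{-1}(R/\p)$ is finite-dimensional over the field $\Sigma^{-1}(A/A\cap\p)$. Hence $\Sigma^{-1}M$ is generated over $\Sigma^{-1}A$ by a finite set $E$ with $F\subseteq E\subseteq M$. Choose $q\in\Sigma$ such that $qx_iE\subseteq AE$ for all $i>\kappa$. Then
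\begin{equation}\label{clear}
q^{dn}T_n(F)\subseteq\Bigl\{\sum_{u\in E}g_uu:\ g_u\in A,\ \deg g_u=O(n),\ \|g_u\|_\infty\le e^{O(n)}\Bigr\}.
\end{equation}
Here $O(n^\kappa)$ coefficients are involved, so $\lambda_F(n)=O(n^{\kappa+1})$. In characteristic $p$, a power of $p$ kills $M$, so $\lambda_F(n)=O(n^\kappa)$. If $\kappa=e$, then $x_i$ is nilpotent on $M$ for every $i>\kappa$. So only $O(n^\kappa)$ monomials of $B_n$ act non-trivially, and again $\lambda_F(n)=O(n^\kappa)$.

Suppose finally that $\kappa=r$, and embed $M$ in $M[(x_1\cdots x_\kappa)^{-1}]$. For each $i>\kappa$, either $x_i$ is nilpotent on this module, or a power of $x_i$ is the sum of a Laurent monomial in $x_1,\ldots,x_\kappa$ and a nilpotent operator. We apply the binomial formula. Each element of $T_n(F)$ is then a combination of a fixed finite set, whose coefficients are Laurent polynomials in $x_1,\ldots,x_\kappa$ of degree $O(n)$ and norm $n^{O(1)}$. Thus $\lambda_F(n)=O(n^\kappa\log n)$.

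\smallskip
\emph{Lower bound.} For $\p\in\Ass M$, the module $R/\p$ embeds in $M$. By Claim \ref{basic}(c) we may assume $M=R/\p$ and $F=\{0,1\}$. The monomials in $x_1,\ldots,x_\kappa$ are linearly independent over the prime field, so $\lambda_F(n)\ge n^\kappa\log2$. This settles the first case of Definition \ref{type}.

In the second case, $x_i^m=x^b$ in $\K(\p)$ for some $i>\kappa$, $m\ge1$ and $b\in\Z^\kappa$. Fix a small $\eta>0$. For each integer point $z\in[n/3,2n/3]^\kappa$, the monomials $x^{z-lb}x_i^{lm}$ with $0\le l<\eta n$ have exponents in $B_n$, and all of them are equal to $x^z$ in $M$. Distinct pairs $(z,l)$ give distinct exponents. So $T_n(F)$ contains all sums $\sum_zc_zx^z$ with integers $0\le c_z\le\eta n$. These sums are distinct, which gives the required bound of order $n^\kappa\log n$.

In the third case we may assume that $x_1,\ldots,x_{\kappa+1}$ are non-zero and multiplicatively independent in $\K(\p)$. The prime $\p\cap\Z[x_1,\ldots,x_{\kappa+1}]$ has height one, so it is generated by a non-constant polynomial $f$. By multiplicative independence, no monomial and no factor $\Phi(x^b)$ as in Theorem \ref{Kr} vanishes in $\K(\p)$. Hence $\mm(f)>0$. Lemma \ref{szego} and Claim \ref{basic}(a) give the required bound of order $n^{\kappa+1}$.
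\end{proof}

\begin{corollary}\label{serre}
If $\p\subseteq\p'$ are primes, then $t(\p')\le t(\p)$. Consequently, $t(M)=\max\{t(N),t(M/N)\}$ for every submodule $N$ of a finitely generated module $M$.
\end{corollary}
\begin{proof}
The trajectories of $\{0,1\}$ in $R/\p$ map onto those in $R/\p'$, so the first assertion follows from Proposition \ref{order}. It shows that $t(M)$ is the maximum of $t$ on the support of $M$, and this gives the second.
\end{proof}

\begin{example}
Let $x_{k+1},\ldots,x_d$ act as the identity. Then $\F_2[x_1,\ldots,x_k]$ has type $2k$ for $k\le d$, and $\Z[x_1,\ldots,x_k]$ has type $2k+1$ for $k<d$. So all $2d+1$ types occur.
\end{example}

\section{Two characterizations of the Pinsker subgroups}

If $u$ is $k$-quasi-periodic, then so are the points $x_iu$ and the images of $u$ in quotient modules. In particular, the subgroups $Q_{k,i}$ are invariant.

\begin{lemma}\label{qp}
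\begin{itemize}
\item[(a)] If $u$ is $k$-quasi-periodic, then $t(Ru)\le2k+1$.
\item[(b)] If $t(\p)\le2k+1$, then $1\in R/\p$ is $k$-quasi-periodic.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\p\supseteq\Ann(u)$ be a prime. If $R/\p$ has dimension at most $k$, then $t(\p)\le2k$ by Definition \ref{type}. Otherwise the orbit of $u$, and hence that of $1\in R/\p$, has $O(n^k)$ points in the range $B_n$. The latter orbit has at least $n^r$ points there, so $\kappa\le r\le k$. This gives $t(\p)\le2k+1$.

(b) We may assume that $R/\p$ has dimension greater than $k$. Then $t(\p)\le 2k+1$ forces characteristic zero and $\kappa=r=k$. The non-zero elements $x^a$, for $a\in B_n$, lie in a ball of radius $O(n)$ in a finitely generated abelian group of rank $k$. So there are $O(n^k)$ of them.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Corollary \ref{serre}, $H=\{u\in G:t(Ru)\le2k+1\}$ is a submodule, and its finitely generated submodules have type at most $2k+1$. By Proposition \ref{order}, every non-empty finite $F\subseteq H$ has $\lambda_F(n)=O(n^k\log n)$. If $u\notin H$, then $\lambda_{\{0,u\}}(n)$ is not $o(n^{k+1})$. Hence $\Pol_k(G,\phi)$ and $\PP_k(G,\phi)$ exist, and both are equal to $H$.

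We prove $Q_{k,i}\subseteq H$ by induction on $i$. Suppose that $Q_{k,i}\subseteq H$ and that $u$ is $k$-quasi-periodic modulo $Q_{k,i}$. By Lemma \ref{qp}(a), $Ru/(Ru\cap H)$ has type at most $2k+1$. The same is true of $Ru\cap H$, so $u\in H$ by Corollary \ref{serre}. Thus $\QQ_k(G,\phi)\subseteq H$.

Suppose that $u\in H\setminus\QQ_k(G,\phi)$. Since $Ru$ is noetherian, $Ru\cap\QQ_k(G,\phi)=Ru\cap Q_{k,i}$ for some $i$. The non-zero module $Ru/(Ru\cap Q_{k,i})$ has an associated prime $\p$, and $t(\p)\le2k+1$. Take $v\in Ru$ whose class has annihilator $\p$. By Lemma \ref{qp}(b), $v\in Q_{k,i+1}$. Then $v\in Ru\cap\QQ_k(G,\phi)\subseteq Q_{k,i}$, so the class of $v$ is zero, a contradiction.
\end{proof}

\section{Sparse trajectories}\label{sparse-sec}

In this section and in the next two, the $\phi_i$ are automorphisms, $0\in F$, and $M=SF\ne0$. We identify a prime of $S$ with its contraction to $R$; for these primes $e=d$. The modules $RF$ and $SF$ have the same associated primes and the same localizations at them.

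Call $M$ \emph{pure of type $j$} if all its associated primes have type $j$. If $j<2d$, then all the rings $S/\p$, for $\p\in\Ass M$, have the same dimension: it is $k$ for $j=2k$, and $k+1$ for $j=2k+1$. In particular, all these primes are minimal in the support of $M$.

Given a surjective homomorphism $\ell:\Z^d\to\Z$, we put
$$
Y_m=\ell^{-1}(m\Z),\qquad Y_{m,n,C}=Y_m\cap[-C,n+C)^d.
$$
The following lemma explains why the size of $F$ does not matter in zero entropy. Once the exponents are confined to a sparse set, larger coefficients cost almost nothing.

\begin{lemma}\label{sparse}
Fix $\ell$, a finite $E\subseteq M$, $K\ge1$ and $\varepsilon>0$. For every sufficiently large $m$ and every $C\in\N$, there is $C'\in\N$ such that
$$
\log|W(Y_{m,n,C},E,K)|\le(1+\varepsilon)\lambda_F(n+C')\quad\text{for all }n.
$$
\end{lemma}
\begin{proof}
By Claim \ref{basic}, there are a finite $D\subseteq\Z^d$ and $h\ge1$, depending only on $E,F,K$, such that
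$$
W(Y_{m,n,C},E,K)\subseteq X_{(h)}-X_{(h)},\qquad\text{where }X=T_Z(F)\text{ and }Z=Y_{m,n,C}+D.
$$
Let $w=\max_D|\ell|$, and choose $v\in\Z^d$ with $\ell(v)=2w+1$. Fix an integer $N\ge2h/\varepsilon$, and let $m\ge(N+1)(2w+1)$. The sets $Z,Z+v,\ldots,Z+Nv$ are pairwise disjoint, because their images under $\ell$ are disjoint modulo $m$. They lie in a cube of side $n+C'$, with $C'$ independent of $n$.

Put $X_i=x^{iv}X$ and $\tau=|T_{n+C'}(F)|$. Disjointness gives $|X_0+\ldots+X_N|\le\tau$. So for some $1\le i\le N$,
$$
|X_0+\ldots+X_i|\le\tau^{1/N}|X_0+\ldots+X_{i-1}|.
$$
Theorem \ref{PR} gives $|(X_i)_{(h)}-(X_i)_{(h)}|\le\tau^{1+2h/N}\le\tau^{1+\varepsilon}$. Since $x^{iv}$ is an automorphism, the same bound holds for $X$.
\end{proof}

\section{The growth of odd type}\label{odd-sec}

Let $\p$ be a prime of $S$ of type $2k+1$, so that $k<d$. Put
$$
\Gamma=\{a\in\Z^d:x^a=1\text{ in }\K(\p)\},\qquad \Gamma'=\{a\in\Z^d:x^a\text{ is a root of unity in }\K(\p)\}.
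$$
Both groups have rank $d-k$, and $\Z^d=\Gamma'\oplus\Delta$ with $\Delta\cong\Z^k$. Let $\pi:\R^d\to\Delta\otimes\R$ be the projection, and let $v(\p)$ be the volume of $\pi([0,1]^d)$ with respect to the lattice $\Delta$. If $k=0$, then $v(\p)=1$.

The ring $A=\Z[\Delta]$ embeds in $\K(\p)$. If $\F$ is its field of fractions, then $[\K(\p):\F]$ is the degree of the cyclotomic field generated by the $x^a$ with $a\in\Gamma'$. We define
$$\delta(\p)=[\K(\p):\F]\,v(\p).$$

Let $b_1,\ldots,b_{d-k}$ be a basis of $\Gamma$, and put $\nu_l=x^{b_l}-1$. The ring $\Q[\Z^d/\Gamma]$ is reduced of dimension $k$, and $\p$ determines one of its minimal primes. Therefore the $\nu_l$ generate $\p S_\p$.

\begin{proposition}\label{odd-prop}
If $M$ is pure of type $2k+1$, then $\lambda_F(n)\sim c\,n^k\log n$, with $c$ as in \eqref{odd}.
\end{proposition}
\begin{proof}
For $\p\in\Ass M$, the module $M_\p$ is a finite-dimensional vector space over the field $\F$ attached to $\p$. Put $n_i(\p)=\dim_\F\p^iM_\p/\p^{i+1}M_\p$. Then
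$$c=\sum_\p v(\p)\sum_i(d-k+i)\,n_i(\p).$$

\emph{Upper bound.} Since $M$ embeds in $\bigoplus_\p M_\p$, it is enough to bound the image of $T_n(F)$ in each $M_\p$. Write $a\in B_n$ as $\pi(a)+\gamma+\sum_lc_lb_l$, where $\gamma$ lies in a fixed set of representatives of $\Gamma'/\Gamma$ and the integers $c_l$ are $O(n)$. For $u\in F$ we have, in $M_\p$,
$$
x^au=x^{\pi(a)}\sum_{\alpha\in\N^{d-k}}\ \prod_l\binom{c_l}{\alpha_l}\,\nu^\alpha x^\gamma u.
$$
Only finitely many of the vectors $\nu^\alpha x^\gamma u$ are non-zero, and $\nu^\alpha x^\gamma u\in\p^{|\alpha|}M_\p$. Choose an $\F$-basis adapted to the filtration $(\p^iM_\p)_i$, and rescale it so that all these vectors have coordinates in $A$.

Only the terms with $|\alpha|\le i$ contribute to a coordinate of level $i$. So such a coordinate of $x^au$ is $x^{\pi(a)}$ times a Laurent polynomial with support in a fixed finite set and with coefficients $O(n^i)$. The fibres of $\pi$ in $B_n$ have $O(n^{d-k})$ points. Hence the coordinates of level $i$ of the elements of $T_n(F)$ have coefficients $O(n^{d-k+i})$. They are all supported in one set of at most $(v(\p)+o(1))n^k$ points. It follows that $\lambda_F(n)\le(c+o(1))n^k\log n$.

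\smallskip
\emph{Lower bound.} Let $M[\p]$ be the submodule of the elements of $M$ killed by a power of $\p$. It generates $M_\p$ over $S_\p$, and it maps to zero in $M_{\p'}$ for every other associated prime $\p'$. Moreover, $\K(\p)$ is spanned over $\F$ by $S/\p$. So for each $\p$ and $i$ we can choose an $\F$-basis of $\p^iM_\p/\p^{i+1}M_\p$ represented by elements
$$w=\nu_{l_1}\cdots\nu_{l_i}u,\qquad u\in M[\p].$$
We call $i=i(w)$ the level of $w$. Let $E$ be the finite set of all the elements $u$ used, and let $K=\sum_w(i(w)+1)2^{i(w)}$.

Choose $\ell$ that does not vanish identically on any of the groups $\Gamma$. Fix $0<\varepsilon<1/2$, and let $m$ be a prime so large that Lemma \ref{sparse} applies and that $Y_m+\Gamma=\Z^d$ for each $\p$. For each $\p$, let
$$Z_\p=\Delta\cap\pi([\varepsilon n,(1-\varepsilon)n]^d),\qquad\text{so that}\quad |Z_\p|\sim(1-2\varepsilon)^kv(\p)n^k.$$
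For $z\in Z_\p$, choose $a_z\in(z+\Gamma)\cap Y_m$ at distance $O(1)$ from the cube $[\varepsilon n,(1-\varepsilon)n]^d$. Put $\rho=\lfloor\eta n\rfloor$, where $\eta>0$ is small in terms of $\varepsilon$, $m$ and the $b_l$.

For $w$ as above, $z\in Z_\p$, $0\le h\le i$ and $y\in\{0,\ldots,\rho-1\}^{d-k}$, consider
$$
\theta(w,z,h,y)=x^{a_z+m\sum_ly_lb_l}\prod_{s\le h}(x^{m\rho b_{l_s}}-1)\prod_{h<s\le i}(x^{mb_{l_s}}-1)\,u.
$$
For large $n$, every exponent occurring here lies in $Y_m\cap B_n$. For fixed $w$ and $h$, the exponents $a_z+m\sum_ly_lb_l$ are pairwise distinct, and the product of the binomials has $\|\cdot\|_1\le2^i$. Hence the sum over any set of quadruples $(w,z,h,y)$ belongs to $W(Y_{m,n,0},E,K)$.

Since $x^b\equiv1\pmod\p$ for $b\in\Gamma$, and $x^{Nb_l}-1\equiv N\nu_l\pmod{\p^2}$ for $N\in\N$, we have
$$
\theta(w,z,h,y)\equiv m^i\rho^hx^zw\pmod{\p^{i+1}M_\p}.
$$
Every integer $0\le N<\rho^{d-k+i}$ can be written as $\sum_{h\le i}N_h\rho^h$ with $0\le N_h<\rho^{d-k}$, because $d-k\ge1$. Summing over $N_h$ values of $y$ for each $h$, we obtain and fix an element $\Theta(w,z,N)\in M[\p]$ congruent to $m^iNx^zw$.

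To each family of integers $0\le N(w,z)<\rho^{d-k+i(w)}$ we associate
$$\sum_{w,z}\Theta(w,z,N(w,z))\in W(Y_{m,n,0},E,K).$$
This map is injective. Indeed, suppose that two families $N$ and $N'$ differ at a basis element attached to $\p$, and let $i$ be the least level at which this happens for $\p$. In $M_\p$, the difference of the two sums is congruent modulo $\p^{i+1}M_\p$ to
$$m^i\sum_{w}\Bigl(\sum_z\bigl(N(w,z)-N'(w,z)\bigr)x^z\Bigr)w,$$
where $w$ runs over the basis of level $i$. This is non-zero in $\p^iM_\p/\p^{i+1}M_\p$.

Therefore $\log|W(Y_{m,n,0},E,K)|\ge((1-2\varepsilon)^kc-o(1))n^k\log n$. We conclude by applying Lemma \ref{sparse} and letting $\varepsilon\to0$.
\end{proof}

\section{The growth of even type}

For large coefficients, the count reduces to the arithmetic Hilbert--Samuel theorem. We postpone this reduction to Section \ref{app}.

\begin{theorem}\label{count}
Let $M$ be pure of type $2k$, with $1\le k<d$. For every sufficiently large $L$,
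$$\log|W(B_n,F,L)|\sim c\,n^k,$$
with $c$ as in \eqref{even}.
\end{theorem}

To return to $T_n(F)$, we inject $W(B_n,F,L)$ into a set of the kind considered in Lemma \ref{sparse}. It is essential that $E$ and $K$ below do not depend on $m$. Step 2 of the proof is a pigeonhole construction of small sections, in the manner of Siegel's lemma.

\begin{proposition}\label{compress}
Let $M$ be pure of type $2k$, with $1\le k<d$. There exist a surjective $\ell:\Z^d\to\Z$, a finite $E\subseteq M$ and $K\ge1$ with the following property. For all $L,m\ge1$ there are $C\in\N$ and $f\in S$, acting injectively on $M$, such that
$$f\cdot W(B_n,F,L)\subseteq W(Y_{m,n,C},E,K)\quad\text{for all }n.$$
\end{proposition}
\begin{proof}
\emph{Step 1: the choice of $\ell$ and $E$.} Each $\p\in\Ass M$ has $\kappa<d$. So it contains a non-zero $f_\p$ none of whose non-zero coefficients lies in $\p$. If $r<d$, choose also $0\ne b_\p\in\Z^d$ with $x^{b_\p}=1$ in $\K(\p)$. Take a surjective $\ell$ that is injective on the support of each $f_\p$ and non-zero on each $b_\p$. Put $\Lambda=\ker\ell$ and $A=\Z[\Lambda]$, and fix $v$ with $\ell(v)=1$.

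Let $\q=\p\cap A$. The relation $f_\p=0$ is a non-trivial algebraic equation for $x^v$ over $A/\q$. So $\K(\p)$ is finite over $\K(\q)$, and the two fields have the same $\kappa$. In characteristic zero we have $\kappa=k-1<r$. In this case the $x^a$ with $a\in\Lambda$ generate a group of rank $r$ if $r<d$, and of rank $d-1$ if $r=d$. This rank is at least $k$ either way. Thus, after choosing a basis of $\Lambda$, every $\q$ has type $2k$ in $d-1$ variables.

All the rings $A/\q$ have dimension $k$, so distinct primes $\q$ are incomparable. The elements of $\Sigma=A\setminus\bigcup\q$ act injectively on $M$. By prime avoidance, $\Sigma^{-1}(A/\q)=\K(\q)$, so $\Sigma^{-1}(S/\p)$ is finite-dimensional over $\K(\q)$. The module $M$ has a finite filtration whose factors are finitely generated modules over the rings $S/\p$. Hence $\Sigma^{-1}M$ is generated over $\Sigma^{-1}A$ by a finite set $E\subseteq M$.

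\smallskip
\emph{Step 2: a small multiplier.} Put $I=\Ann_A(M)$ and $A_\R=\R[\Lambda]$. We show that
\begin{equation}\label{small}
\text{there are $s\in\Sigma$ and $\omega\in A_\R$ with $\|\omega\|_1\le1/2$ and $s-\omega\in IA_\R$.}
\end{equation}
We first find, for each $\q$, elements $s_\q\in A\setminus\q$ and $\omega_\q\in A_\R$ with $\|\omega_\q\|_1\le1/2$ and $s_\q-\omega_\q\in\q A_\R$. In positive characteristic $\q A_\R=A_\R$, and we take $s_\q=1$, $\omega_\q=0$.

In characteristic zero, $A/\q$ embeds in $A_\R/\q A_\R$. By Proposition \ref{order}, the $n$-th trajectory of $\{0,1\}$ in $A/\q$ has at least $\exp(c'n^k)$ elements, for some $c'>0$ and all large $n$. By \eqref{clear}, its real span has dimension $O(n^{k-1})$. Give this span the quotient of the norm $\|\cdot\|_1$ on the real polynomials supported in the cube of side $n$. The trajectory lies in the ball of radius $n^d$, which is covered by $\exp(O(n^{k-1}\log n))$ balls of radius $1/4$. For large $n$, two distinct elements of the trajectory lie in the same small ball. Their difference provides $s_\q$ and $\omega_\q$.

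Now choose $t_\q\in A\setminus\q$ lying in all the other primes. Since $\sqrt I=\bigcap\q$, there is $N_0$ such that $t_\q^{N_0}(s_\q-\omega_\q)^{N_0}\in IA_\R$ for every $\q$. For $N\ge N_0$, the element $s=\sum_\q t_\q^{N_0}s_\q^N$ belongs to $\Sigma$. It is congruent modulo $IA_\R$ to
$$
\omega=\sum_\q t_\q^{N_0}\sum_{i<N_0}\binom Ni\omega_\q^{N-i}(s_\q-\omega_\q)^i.
$$
As $\|\omega\|_1=O(N^{N_0}2^{-N})$, a large $N$ gives \eqref{small}.

\smallskip
\emph{Step 3: rounding.} Write $s-\omega=\sum_i\rho_ip_i$, a finite sum with $p_i\in I$ and $\rho_i\in A_\R$. Put $K_1=\sum_i\|p_i\|_1$ and $K=2K_1+1$. For $g\in S$, define
$$
g^*=sg-\sum_i\lfloor\rho_ig\rfloor p_i=\omega g+\sum_i\{\rho_ig\}p_i.
$$
The first expression shows that $g^*$ lies in $S$ and acts on $M$ as $sg$ does. The second shows that $\|g^*\|_\infty\le\frac12\|g\|_\infty+K_1$. It also shows that the support of $g^*$ lies in the sum of the support of $g$ and a fixed finite subset of $\Lambda$.

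If $\|g\|_\infty\le2^N$, then $N$ iterations produce a polynomial of norm at most $K$ that acts as $s^Ng$. Since $Y_m+\Lambda=Y_m$, for all $C_1$ and $N$ there is $C$ such that
\begin{equation}\label{round}
s^N\,W(Y_{m,n,C_1},E,2^N)\subseteq W(Y_{m,n,C},E,K)\quad\text{for all }n.
\end{equation}

\emph{Step 4: passing to $Y_m$.} Given $L$ and $m$, choose $q\in\Sigma$ such that $qx^{iv}F\subseteq AE$ for $0\le i<m$. A polynomial $g$ supported in $B_n$ can be written as $\sum_{i<m}x^{iv}g_i$, where $g_i$ is supported in $Y_m\cap(B_n-iv)$ and $\|g_i\|_\infty\le\|g\|_\infty$. Substitute fixed expressions in $AE$ for the elements $qx^{iv}u$, with $u\in F$. This gives
$$q\,W(B_n,F,L)\subseteq W(Y_{m,n,C_1},E,2^N),$$
with $C_1$ and $N$ independent of $n$. By \eqref{round}, we can take $f=s^Nq$.
\end{proof}

\begin{proposition}\label{even-prop}
If $M$ is pure of type $2k<2d$, then $\lambda_F(n)\sim c\,n^k$, with $c$ as in \eqref{even}.
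\end{proposition}
\begin{proof}
If $k=0$, then $M$ is finite and each $x_i$ has finite order on it. For large $n$, every set $x^aF$ with $a\in\Z^d$ occurs at least $|M|$ times in the sum defining $T_n(F)$, so $T_n(F)=M$. Moreover, $\log|M|=\sum_\p\length(M_\p)\log|S/\p|$, which is \eqref{even}.

Let $k\ge1$, and take $L$ as in Theorem \ref{count}. Fix $\varepsilon>0$, and apply Proposition \ref{compress} with $m$ large enough for Lemma \ref{sparse}. We obtain
$$
\lambda_F(n)\le\log|W(B_n,F,L)|\le\log|W(Y_{m,n,C},E,K)|\le(1+\varepsilon)\lambda_F(n+C').
$$
The second term is asymptotic to $cn^k$, and $\varepsilon$ is arbitrary.
\end{proof}

\section{The Growth Theorem and its applications}

\begin{proof}[Proof of the Growth Formula]
Group the components of a minimal primary decomposition of $0$ in $M$ according to whether or not their type is $j$. This embeds $M$ in $M'\oplus M''$, where $M'$ and $M''$ are quotients of $M$, the module $M'$ is pure of type $j$, and $t(M'')<j$. If $F'$ and $F''$ are the images of $F$, then
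$$\lambda_{F'}\le\lambda_F\le\lambda_{F'}+\lambda_{F''},$$
and $\lambda_{F''}=o(\sigma_j)$ by Proposition \ref{order}. By Corollary \ref{serre}, $M''_\p=0$ for every prime $\p$ of type $j$, so $M_\p=M'_\p$. It remains to apply Proposition \ref{odd-prop} or Proposition \ref{even-prop} to $M'$.
\end{proof}

\begin{proof}[Proof of the Growth Theorem]
We may assume $0\in F$ and $G=RF$. Suppose first that the $\phi_i$ are injective. Then $G$ embeds in $G\otimes_RS$, so we may treat them as automorphisms. If the type $j$ is less than $2d$, the Growth Formula applies, and $c>0$ by Proposition \ref{order}. If $j=2d$, covering $B_n$ by translates of $B_m$ gives $\lambda_F(n)\le\lceil n/m\rceil^d\lambda_F(m)$. So $\lambda_F(n)/n^d$ converges to its infimum, which is positive by Proposition \ref{order}.

Now consider the general case. For $I\subseteq\{1,\ldots,d\}$, let $G_I$ be the quotient of $G$ by the intersection of the primary components of $0$ whose primes contain $x_i$ exactly for $i\notin I$. If there are no such components, then $G_I=0$. Let $\pi_I:G\to G_I$ be the projection. Then $G$ embeds in $\bigoplus_IG_I$, and $x_i$ is injective on $G_I$ for $i\in I$. There is also $C\ge1$ such that $x_i^CG_I=0$ whenever $i\notin I$.

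Let $F_I$ be the sum of the sets $x^a\pi_I(F)$ over all $a\in B_C$ with $a_i=0$ for $i\in I$. Let $\mu_I(n)$ be the logarithm of the size of the $n$-th trajectory of $F_I$ under $(\phi_i)_{i\in I}$; for $I=\emptyset$ it is the constant $\log|F_I|$. We claim that
\begin{equation}\label{faces}
\sum_I\mu_I(n-C)\le\lambda_F(n)\le\sum_I\mu_I(n)\qquad(n>C).
\end{equation}
The upper bound holds because $\log|\pi_IT_n(F)|=\mu_I(n)$.

For the lower bound, partition $B_n$ into the sets $Z_I=\{a\in B_n:a_i\ge C\text{ exactly for }i\in I\}$. Then $\log|\pi_IT_{Z_I}(F)|=\mu_I(n-C)$, and $\pi_IT_{Z_J}(F)=\{0\}$ unless $J\subseteq I$. Choose $X_I\subseteq T_{Z_I}(F)$ that is mapped bijectively onto $\pi_IT_{Z_I}(F)$. The addition map $\prod_IX_I\to T_n(F)$ is injective. Indeed, if two tuples differ and $I$ is minimal among the indices where they differ, then $\pi_I$ separates their sums. This proves \eqref{faces}.

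By the injective case, each $\mu_I$ is zero or asymptotic to a positive multiple of some $\sigma_j$ with $j\le2|I|$. They are not all zero, since $|F|\ge2$. The theorem now follows from \eqref{faces}.
\end{proof}

The Growth Formula yields an Addition Theorem at each scale $n^k$ below $n^d$.

\begin{corollary}
Let $0\le k<d$, and let $M$ be a finitely generated $S$-module. The limit
$$h_k(M)=\lim_{n\to\infty}\lambda_F(n)/n^k\in[0,\infty]$$
exists and is the same for all finite generating sets $F$ containing $0$. Moreover, $h_k(M)=h_k(N)+h_k(M/N)$ for every submodule $N$ of $M$.
\end{corollary}
\begin{proof}
The first assertion follows from Proposition \ref{order} and the Growth Formula. If $t(M)>2k$, both sides of the equality are infinite by Corollary \ref{serre}. Otherwise the support of $M$ has dimension at most $k$, and the primes of type $2k$ in it are minimal. So $h_k$ is given on $M$, $N$ and $M/N$ by \eqref{even}, summed over these primes. The equality follows from the additivity of length.
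\end{proof}

\begin{corollary}\label{subset}
Let $d\ge2$, and let $\alpha_1,\ldots,\alpha_d$ be non-zero algebraic numbers, not all roots of unity. Let $s_n$ be the number of distinct sums $\sum_{a\in Y}\alpha_1^{a_1}\cdots\alpha_d^{a_d}$ with $Y\subseteq B_n$. Then
$$
\lim_{n\to\infty}\frac{\log s_n}n=[\Q(\alpha_1,\ldots,\alpha_d):\Q]\sum_{i=1}^dh_W(\alpha_i),
$$
where $h_W$ is the absolute logarithmic Weil height.
\end{corollary}
\begin{proof}
The ring $\Z[\alpha_1^{\pm1},\ldots,\alpha_d^{\pm1}]$ is $S/\p$ for a prime $\p$ of type $2<2d$, and $\widehat h(\p)$ is the right-hand side. Apply \eqref{even} with $F=\{0,1\}$.
\end{proof}

The hypothesis $d\ge2$ is needed. For $d=1$ and $\alpha_1=3$, the limit is $\log2$ rather than $\log3$.

\section{Appendix: Connection with the canonical height}\label{app}

Let $X=(\mathbb P^1_\Z)^d$ and $\mathcal L=\mathcal O(1,\ldots,1)$. The sections of $\mathcal L^{\otimes n}$ are the polynomials supported in $B_{n+1}$. We give $\mathcal L$ its canonical metric, for which a section $f$ of $\mathcal L^{\otimes n}$ has norm $|f(z)|\prod_i\max(1,|z_i|)^{-n}$ at $z\in\mathbb C^d$. This metric is continuous and semipositive. By the maximum principle, the uniform norm of $f$ is its maximum modulus on the unit torus, so
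\begin{equation}\label{norms}
\|f\|_\infty\le\|f\|_{\sup}\le\|f\|_1.
\end{equation}
The same inequalities hold for tuples of sections, with the standard hermitian metric on $\mathcal O_X^{\,h}$.

If $S/\p$ has dimension $k$ and $Z_\p$ is the closure of $\p$ in $X$, the \emph{canonical height} of $\p$ is the arithmetic intersection number
$$\widehat h(\p)=\bigl(\widehat c_1(\overline{\mathcal L})^k\cdot[Z_\p]\bigr).$$
In characteristic $p$ it equals $\deg_{\mathcal L}(Z_\p)\log p$. For the prime of an algebraic point $\alpha$ it equals $[\Q(\alpha):\Q]\sum_ih_W(\alpha_i)$.

Let $H$ be a finitely generated abelian group, and give $H\otimes\R$ a norm with unit ball $\mathcal B$. Put
$$\chi(H)=\log|H_{\rm tors}|+\log\frac{\vol\mathcal B}{\covol(H/H_{\rm tors})}.$$
We use the following special case of the main theorem of \cite{Ran}. The usual normalizations of the Arakelov degree differ from $\chi$ by $O(\varrho\log(\varrho+1))$, where $\varrho$ is the rank, and this is absorbed by the error term.

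\begin{theorem}[Randriambololona]\label{HS}
Let $\mathcal M$ be a coherent quotient of $\mathcal O_X^{\,h}$ whose support has absolute dimension $k\geq1$. For large $n$, give $H_n=\Gamma(X,\mathcal M\otimes\mathcal L^{\otimes n})$ the quotient of the uniform norm on $\Gamma(X,\mathcal L^{\otimes n})^h$. Then
$$
\chi(H_n)=\frac{n^k}{k!}\sum_Z\length(\mathcal M_Z)\bigl(\widehat c_1(\overline{\mathcal L})^k\cdot[Z]\bigr)+o(n^k),
$$
where $Z$ runs over the $k$-dimensional components of the support, and $\mathcal M_Z$ is the stalk at the generic point of $Z$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{count}]
Let $F=\{0,u_1,\ldots,u_h\}$, and let $\iota:\mathbb A^d_\Z\to X$ be the inclusion. Let $\mathcal M$ be the image of the morphism $\mathcal O_X^{\,h}\to\iota_*\widetilde{RF}$ defined by $u_1,\ldots,u_h$. The components of its support are the $Z_\p$ with $\p\in\Ass M$, and their multiplicities are $\length(M_\p)$.

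Let $N_n$ be the kernel of the map $\Gamma(X,\mathcal L^{\otimes n})^h\to M$ sending $(g_i)$ to $\sum_ig_iu_i$. By Serre's vanishing theorem, for large $n$ we have
$$H_n=\Gamma(X,\mathcal L^{\otimes n})^h/N_n\subseteq M.$$
The rank $\varrho$ of $H_n$ is $O(n^{k-1})$, because the generic fibre of the support has dimension at most $k-1$. By Theorem \ref{HS}, $\chi(H_n)=cn^k+o(n^k)$. It therefore suffices to prove that, for large $L$,
\begin{equation}\label{two}
\chi(H_n)\le\log|W(B_{n+1},F,L)|\le\chi(H_n)+O(n^{k-1}\log n).
\end{equation}

By \eqref{norms}, the elements of $W(B_{n+1},F,L)$ have norm at most $L'=hL(n+1)^d$. The lattice $H_n/(H_n)_{\rm tors}$ is generated by vectors of norm at most $1$, so it has a fundamental domain contained in $\varrho\mathcal B$. Comparing volumes, we see that at most $(L'+\varrho)^\varrho e^{\chi(H_n)}$ elements of $H_n$ have norm at most $L'$. This is the upper bound in \eqref{two}.

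For the lower bound, some translate of $\mathcal B$ contains at least $\vol\mathcal B/\covol$ lattice points. Taking differences, we find at least $e^{\chi(H_n)}$ elements of $H_n$ of norm at most $2$. We show that all of them belong to $W(B_{n+1},F,L)$.

The graded module $\bigoplus_nN_n$ is finitely generated over the noetherian ring $\bigoplus_n\Gamma(X,\mathcal L^{\otimes n})$. Fix homogeneous generators $p_i\in N_{n_i}$, and let $L\ge2+\sum_i\|p_i\|_1$. Let $g$ be an integer tuple representing an element of $H_n$ of norm at most $2$. By \eqref{norms}, we can write
$$g=f+\sum_i\rho_ip_i,$$
where $f$ is a real tuple supported in $B_{n+1}$ with $\|f\|_\infty\le2$, and $\rho_i$ is a real polynomial supported in $B_{n-n_i+1}$. The integer tuple
$$
g-\sum_i\lfloor\rho_i\rfloor p_i=f+\sum_i\{\rho_i\}p_i
$$
represents the same element of $M$. It is supported in $B_{n+1}$, and its coefficients are bounded by $L$. This proves \eqref{two}.
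\end{proof}

\end{document}
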